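# Random Matrix Theory as a Bound on the Noise in a Single Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Ormerod and Mounfield measured the information in economic growth data by comparing the eigenvalues of a delay matrix with those of a matrix of independent entries. The two spectra are now known to differ even for pure noise. We show that the comparison is nevertheless correct as an inequality. For the sample autocovariance matrix of white noise, the mean of every operator convex function of the eigenvalues is at most its Marchenko–Pastur value. This holds at every sample size for complex Gaussian noise, and in the limit for real independent noise of finite variance. We prove the same for the unpadded delay matrix when it is square or sufficiently tall. A version for dependent Gaussian series shows that the mean logarithm of the eigenvalues determines, to within an explicit margin, both the best possible forecast error and the error of least squares, averaged over lag orders.*

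## 1. Introduction

Ormerod and Mounfield [1] arranged a series of GDP growth rates into a delay matrix with $T$ rows and $N$ columns. They compared the eigenvalues of its correlation matrix with the Marchenko–Pastur law [2], which for $Q=T/N$ is supported between

$$\lambda_{\max,\min}=(1\pm Q^{-1/2})^2. \tag{1}$$

The agreement was close. They inferred that the data hold little information, and that no technique could forecast them much better.

The law behind (1) concerns a matrix with $TN$ independent entries, whereas a delay matrix has only $T+N-1$ distinct entries. Later work has shown that this matters. At fixed $Q$ the delay matrix of white noise has its own limiting spectrum [3], as does the sample autocovariance matrix [4]. These laws are described through their moments, and no closed form is available. For Gaussian noise the largest eigenvalue grows like $\log T$ (Onatski [5], extending Sen and Virág [6]), and the smallest tends to zero (Onatski and Kargin [7]). Both ends of (1) therefore fail. The Marchenko–Pastur law is recovered when many independent series are stacked [8], but this does not cover a single economy.

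The same difficulty affects the theory of forecasting. Bounds which keep all the eigenvalues close to one require $T$ of order at least $N\log N$ [9, 10]. The analysis of long autoregressions by Ing and Wei [11] assumes $N^{2+\delta}=O(T)$.

We show here in what sense the benchmark of [1] is valid. It is an upper bound on the distortion caused by noise, provided that distortion is measured by an operator convex function. This class includes the inverse trace, which governs estimation error, and the negative log-determinant and negative spectral entropy, which measure information. To our knowledge no such comparison was known. We then turn the forecasting argument of [1] into an inequality for Gaussian series, in which $T$ need only be a little over $3N$ when $N$ is large.

Gaussian integration by parts is a standard tool for resolvents [12], and was applied to block Hankel matrices in [8]. Our moment counts are of the kind used in [3, 13], and we pass to non-Gaussian noise by Lindeberg's method, as in [14]. The additional ingredient is a deterministic inequality, which follows from the fact that every square block of a delay matrix is symmetric.

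## 2. Analysis of the Delay Matrix

Let $N\le T$ and $\gamma=N/T$. Put

$$Z_{tj}=x_{t+j}\quad(0\le j<N),\qquad R=Z^*Z,\qquad C=R/T.$$

We consider two forms of $Z$.

- In the *trimmed* form, $0\le t<T$. This is the matrix of [1], with its columns reversed.
- In the *padded* form, we observe $x_0,\dots,x_{T-1}$, set all other $x_k$ to zero, and let $t$ run over the integers. Then $C$ is the usual Toeplitz sample autocovariance matrix.

Write $\langle\phi(A)\rangle$ for the expected average of $\phi$ over the eigenvalues of $A$. Let $\nu_\gamma$ be the Marchenko–Pastur law with mean one and ratio $\gamma$. For $s>0$, its transform $M_\gamma(s)=\int(s+\lambda)^{-1}d\nu_\gamma$ is the positive root of

$$\gamma sM^2+(s+1-\gamma)M=1. \tag{2}$$

A function $\phi$ on $(0,\infty)$ is *operator convex* if $A\mapsto\phi(A)$ is convex on positive definite matrices of every size. Complex Gaussian variables are always taken to be circularly symmetric.

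**Theorem 1.** *Let the observations be independent standard complex Gaussian variables. Suppose that one of the following holds:*

*(a) $Z$ is padded;*

*(b) $Z$ is trimmed and $T=N$;*

*(c) $Z$ is trimmed and $T\ge1000N$.*

*Then, for every operator convex $\phi$,*

$$\langle\phi(C)\rangle\le\int\phi\,d\nu_\gamma. \tag{3}$$

For example, when $\gamma<1$,

$$\langle C^{-1}\rangle\le\frac1{1-\gamma},\qquad \langle\log C\rangle\ge-1-\frac{1-\gamma}{\gamma}\log(1-\gamma),\qquad \langle C\log C\rangle\le\frac\gamma2.$$

The first bound is the exact value for a complex Gaussian matrix with independent entries. Case (b) gives $E\log|\det Z|^2\ge N\log N-N$ for a square Gaussian Hankel or Toeplitz matrix.

**Theorem 2.** *Let the observations be real, independent and identically distributed, with mean zero and variance one. Let $N,T\to\infty$ with $N/T\to\gamma\in(0,1]$, under (a), (b) or (c). Then every weak limit point $\mu$ of the mean eigenvalue distribution of $C$ satisfies $\int\phi\,d\mu\le\int\phi\,d\nu_\gamma$ for all operator convex $\phi$.*

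**Preliminaries.** We set up the argument so that it also covers dependent series. An integral without a measure denotes the average over $\omega\in[0,2\pi]$. Let

$$a=(e^{ij\omega})_{0\le j<N},\qquad b=(e^{it\omega})_t,$$

where $t$ runs over the rows of $Z$. Fix a non-zero polynomial $h(\omega)=\sum_{p=0}^qh_pe^{ip\omega}$, and put $\Sigma_h=\int|h|^2\bar aa^{\mathsf T}$. For white noise, and always in the padded form, we take $h=1$ and $q=0$, so that $\Sigma_h=I$. For $\sigma>0$, define

$$G=(\sigma\Sigma_h+R)^{-1},\qquad W=ZG,\qquad \Pi=ZGZ^*,$$

$$g=a^{\mathsf T}G\bar a,\qquad \ell=b^*\Pi b,\qquad w=b^*Wa.$$

Note that $0\preceq\Pi\preceq I$.

Choose a basis with $v_i^*\Sigma_hv_j=\delta_{ij}$ and $v_i^*Rv_j=r_i\delta_{ij}$, taking it to be real when $x$ and $h$ are real. Put $d_i=(\sigma+r_i)^{-1}$ and $y_i=Zv_i$. Then

$$G=\sum d_iv_iv_i^*,\qquad \Pi=\sum d_iy_iy_i^*,\qquad \|y_i\|^2=r_i.$$

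We use the two sums

$$S_1=\sum d_i,\qquad S_2=\sum d_i^2r_i=S_1-\sigma\sum d_i^2,$$

and note that $\operatorname{tr}GR=N-\sigma S_1$.

Let $u_i\in\mathbb C^{N+q}$ be the coefficient vector of the polynomial $h\,a^{\mathsf T}v_i$, extended by zeros. The $u_i$ are orthonormal, so Bessel's inequality gives

$$\sum_i|h\,a^{\mathsf T}v_i|^2\le N+q. \tag{4}$$

For an integer $\tau$, let $\psi_{\tau i}$ be the vector with entry $\overline{u_i(t-\tau)}$ in row $t$, and put $c_{\tau ij}=\psi_{\tau i}^*y_j$. For any finitely supported matrix $A$ indexed by the rows, Parseval's identity gives

$$\int|h\,a^{\mathsf T}v_i|^2\,b^*Ab=\sum_\tau\psi_{\tau i}^*A\psi_{\tau i}. \tag{5}$$

Taking $A=y_jy_j^*$ and using (4), we obtain

$$\sum_\tau\sum_i|c_{\tau ij}|^2\le(N+q)r_j. \tag{6}$$

Call $\tau$ *interior* if $\tau,\dots,\tau+N+q-1$ are all rows of $Z$. In the padded form every $\tau$ is interior. In the trimmed form there are $L=T-N-q+1$ interior values, and we assume $L\ge1$. For interior $\tau$ we have $\|\psi_{\tau i}\|=1$ and

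$$c_{\tau ij}=\sum_{p,k,l}h_p\,v_i(k)\,v_j(l)\,x_{\tau+p+k+l}=c_{\tau ji}. \tag{7}$$

This symmetry drives the argument.

**Lemma 1.** *The following hold for every sequence $x$.*

*(i) In the padded form, $\int g\ell\le NS_2$.*

*(ii) In the trimmed form, $\int|h|^2g(T-\ell)\ge LS_1-(N+q)S_2$.*

*(iii) In the trimmed form, if $x$ and $h$ are real, $\int|h|^2|w|^2\le(N+q)S_2$.*

*Proof.* By $2d_id_j\le d_i^2+d_j^2$, then (7), then (6),

$$\sum_{\tau\ \mathrm{interior}}\sum_{i,j}d_id_j|c_{\tau ij}|^2\le\sum_{\tau\ \mathrm{interior}}\sum_{i,j}d_j^2|c_{\tau ij}|^2\le(N+q)S_2. \tag{8}$$

In the padded form, (5) with $A=\Pi$ shows that the left side equals $\int g\ell$. This proves (i).

In the trimmed form, (5) with $A=I-\Pi$ gives

$$\int|h|^2g(T-\ell)=\sum_\tau\sum_id_i\,\psi_{\tau i}^*(I-\Pi)\psi_{\tau i}.$$

Every term is non-negative, so we may discard those with $\tau$ not interior. The remainder is $LS_1$ minus the left side of (8), which proves (ii).

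Finally, $w=\sum_id_i(b^*y_i)(a^{\mathsf T}v_i)$ in the real case. Cauchy–Schwarz and (4) give $|hw|^2\le(N+q)\sum_id_i^2|b^*y_i|^2$. Integrating proves (iii). ∎

**Lemma 2.** *Let $Z$ be trimmed, and let $x$ be a centred stationary Gaussian series with covariances $\Gamma_{kl}=Ex_k\bar x_l=\int fe^{i(k-l)\omega}$. If $x$ is complex, then*

$$N-\sigma ES_1=E\int fg(T-\ell). \tag{9}$$

*If $x$ and $h$ are real, the same holds with $E\int f|w|^2$ subtracted from the right side. For padded standard complex Gaussian white noise,*

$$N-\sigma ES_1\ge T\,ES_1-E\int g\ell. \tag{10}$$

*Proof.* Let $J_k$ have entry one where $t+j=k$ and zero elsewhere, so that $Z=\sum x_kJ_k$. Put $F_l=\operatorname{tr}(GJ_l^{\mathsf T}Z)$. Then $\sum_l\bar x_lF_l=\operatorname{tr}GR$.

As $G$ is bounded, $F_l$ and its derivatives grow at most polynomially. Gaussian integration by parts therefore gives

$$N-\sigma ES_1=\sum_{k,l}\Gamma_{kl}\,E\,\frac{\partial F_l}{\partial x_k},$$

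with Wirtinger derivatives in the complex case. In that case $\partial G/\partial x_k=-GZ^*J_kG$, and so

$$\frac{\partial F_l}{\partial x_k}=\operatorname{tr}\big(GJ_l^{\mathsf T}(I-\Pi)J_k\big).$$

In the real case there is a further term $-\operatorname{tr}(J_k^{\mathsf T}WJ_l^{\mathsf T}W)$.

Now insert the formula for $\Gamma_{kl}$ and use $\sum_ke^{ik\omega}J_k=ba^{\mathsf T}$. The first trace becomes $g(T-\ell)$ under the integral. The second becomes $(b^{\mathsf T}W\bar a)(b^*Wa)=|w|^2$. This proves both statements for the trimmed form.

In the padded form $J_k^{\mathsf T}J_k=I$. Hence

$$N-\sigma ES_1=T\,ES_1-E\sum_{k=0}^{T-1}\operatorname{tr}(GJ_k^{\mathsf T}\Pi J_k).$$

These traces are non-negative for all integers $k$, and by Parseval's identity their sum over all $k$ is $\int g\ell$. This gives (10). ∎

**Lemma 3.** *Let $0<D\le L'$. Suppose that $N-\sigma ES_1\ge L'ES_1-D\,ES_2$ for all $\sigma>0$. Then, for all $s>0$,*

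$$\big\langle(s+\Sigma_h^{-1}R/L')^{-1}\big\rangle\le M_{D/L'}(s).$$

*Proof.* Take $\sigma=sL'$ and $\rho=D/L'$. The quantity to be bounded is $X=(L'/N)ES_1$. Cauchy–Schwarz gives $E\sum d_i^2\ge(ES_1)^2/N$. Substituting $S_2=S_1-\sigma\sum d_i^2$ into the hypothesis yields

$$\rho sX^2+(s+1-\rho)X\le1.$$

Thus $X$ is at most the positive root of (2) with ratio $\rho$. ∎

**Proof of Theorem 1.** Every operator convex function on $(0,\infty)$ has a representation [15]

$$\phi(\lambda)=\phi(1)+\phi'(1)(\lambda-1)+c(\lambda-1)^2+\int_{[0,\infty)}\frac{(\lambda-1)^2}{\lambda+s}\,d\xi(s),$$

where $c\ge0$ and $\xi$ is a positive measure. Under a law of mean one, $(\lambda-1)^2/(\lambda+s)$ has the same mean as $(1+s)^2/(\lambda+s)-(1+s)$.

We have $\langle C\rangle=1$. Also, $C$ is almost surely invertible, since its determinant is a non-zero polynomial in the real and imaginary parts of the data. It therefore suffices to prove

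$$\langle(s+C)^{-1}\rangle\le M_\gamma(s)\qquad(s>0). \tag{11}$$

The term with $s=0$ and the quadratic term then follow by monotone convergence, as $s\to0$ and, after multiplication by $s$, as $s\to\infty$.

*Case (a).* Combine (10) with Lemma 1(i), and apply Lemma 3 with $L'=T$ and $D=N$.

*Case (b).* Here $Z=Z^{\mathsf T}$ and $b=a$. Hence $I-\Pi=\sigma(\sigma+ZZ^*)^{-1}=\sigma\bar G$, and $T-\ell=\sigma g$. Since $\int g=S_1$, equation (9) gives

$$N-\sigma ES_1=\sigma E\int g^2\ge\sigma(ES_1)^2.$$

With $\sigma=sN$, the quantity $X=ES_1=\langle(s+C)^{-1}\rangle$ satisfies $sX^2+sX\le1$. Comparison with (2) at $\gamma=1$ proves (11).

*Case (c).* If $N=1$ the two forms coincide, so let $N\ge2$. We first bound $\langle C^{-2}\rangle$, and then use an expansion in moments.

By (9), Lemma 1(ii) and $S_2\le S_1$, we have $ES_1\le N/(T-2N+1)$. Repeat the integration by parts with $\operatorname{tr}(G^2J_l^{\mathsf T}Z)$ in place of $F_l$. The derivative in $x_l$ is

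$$\operatorname{tr}\big(G^2J_l^{\mathsf T}(I-\Pi)J_l\big)-\operatorname{tr}\big(GJ_l^{\mathsf T}ZG^2Z^*J_l\big).$$

Summing over $l$ and using (5) gives

$$ES_2=E\Big[T\sum_id_i^2-\sum_\tau\sum_{i,j}(d_i^2d_j+d_id_j^2)|c_{\tau ij}|^2\Big].$$

For interior $\tau$, the inequality $d_i^2d_j+d_id_j^2\le d_i^3+d_j^3$ and (7) let us replace the weight by $2d_j^3$. For other $\tau$ we bound the weight by $\frac32d_i^2d_j+\frac12d_j^3$.

By (6) and $d_jr_j\le1$, the terms in $d_j^3$ total at most $2N\sum d_j^2$. For the rest, observe that

$$\sum_jd_j|c_{\tau ij}|^2=\psi_{\tau i}^*\Pi\psi_{\tau i}\le\|\psi_{\tau i}\|^2.$$

These squared norms sum to $T-L=N-1$ over the non-interior $\tau$. Thus $(T-\frac72N)E\sum d_i^2\le ES_2\le ES_1$. Letting $\sigma\to0$,

$$\langle C^{-2}\rangle\le\frac1{(1-2\gamma)(1-\frac72\gamma)}\le1.003^2. \tag{12}$$

Next let $U_p=\langle(C-I)^p\rangle$. By Wick's formula,

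$$U_p=\frac1{NT^p}\sum_\pi\#\big\{(j,t):\ t_k+j_k=t_{\pi(k)}+j_{\pi(k)+1}\text{ for }k=1,\dots,p\big\}.$$

Here $\pi$ runs over permutations without fixed points, $0\le j_k<N$, $0\le t_k<T$ and $j_{p+1}=j_1$. In particular $U_p\ge0$.

Suppose that $\pi$ has $e$ cycles. Each cycle forces the sum of $j_k-j_{k+1}$ over that cycle to vanish. These constraints have rank $e-1$, so they leave at most $N^{p-e+1}$ choices of $j$. Given $j$, one value of $t$ in each cycle determines the others. Hence $\pi$ contributes at most $\gamma^{p-e}$. More precisely,

$$U_2=\gamma,\qquad U_3\ge2\gamma^2(1-\gamma),\qquad U_4\le\tfrac{11}4\gamma^2+6\gamma^3,\qquad U_{12}\le109^2\gamma^6. \tag{13}$$

These are obtained as follows.

- For $p=2$, the only condition is $t_1=t_2$.
- For $p=3$, there are two permutations. For each of them and each $j$, the three times have fixed differences of size less than $N$. There are thus at least $T-N$ solutions.
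- For $p=4$, the two non-crossing pairings contribute at most $2\gamma^2$, and the six 4-cycles at most $6\gamma^3$. The crossing pairing requires $j_1+j_3=j_2+j_4$, which has $(2N^3+N)/3\le\frac34N^3$ solutions.
- For $p=12$, there are $10395$ permutations with six cycles and $311850+554400=866250$ with five. Hence $U_{12}\le\gamma^6(10395+866250\gamma+12!\,\gamma^2)\le11742\gamma^6$.

Put $\theta=1/(1+s)$ and $z=\lambda-1$, and expand

$$\frac1{s+\lambda}=\theta\Big[\sum_{p=0}^5(-\theta z)^p+\frac{\theta^6z^6}{1+\theta z}\Big].$$

Under $\nu_\gamma$, the moments of $z$ of orders two to five are $\gamma$, $\gamma^2$, $2\gamma^2+\gamma^3$ and $5\gamma^3+\gamma^4$, and the remainder is non-negative.

For $C$, use $(1+\theta z)^{-1}\le1+\lambda^{-1}$. Cauchy–Schwarz, (12) and (13) bound the mean of $z^6/(1+\theta z)$ by $2.003\,U_{12}^{1/2}\le219\gamma^3$. As $0<\theta<1$, it follows that

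$$\langle(s+C)^{-1}\rangle-M_\gamma(s)\le\theta^4\Big[-(\gamma^2-2\gamma^3)+\big(\tfrac34\gamma^2+5\gamma^3\big)+6\gamma^3+219\gamma^3\Big].$$

The bracket equals $\gamma^2(232\gamma-\frac14)$, which is negative for $\gamma\le10^{-3}$. ∎

The values of $U_2$ and $U_3$ in (13) hold for every trimmed matrix, and they show that the theorem cannot be improved in two natural ways. First, (3) is an equality for $\phi=(\lambda-1)^2$, so $\gamma$ cannot be replaced by a smaller ratio. Second, (3) fails for $\phi=\lambda^3$ whenever $\gamma<\frac12$, so operator convexity cannot be replaced by ordinary convexity.

**Proof of Theorem 2.** We first compare real and complex Gaussian noise. Only $O(T)$ rows of $Z$ are non-zero. In the expansion of $\operatorname{tr}C^p$, each product contains $2p$ observations, with indices $t_k+j_k$ in the odd positions and $t_k+j_{k+1}$ in the even positions. As linear forms in $(j,t)$, these indices obey exactly one relation: their alternating sum is zero.

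A Wick pairing imposes $p$ linear equations. They are dependent exactly when each pair joins an odd position to an even one, and these are the pairings which occur for complex noise. Any other pairing has $O(T^p)$ solutions, and contributes $O(1/N)$ to $\langle C^p\rangle$.

Thus the real and complex moments differ by $o(1)$. The complex moments are at most $p!\,2^{p+1}T/N$, so their subsequential limits determine a law. The two Gaussian models therefore have the same limit points, each with mean one.

Now consider general real noise, and let

$$H=T^{-1/2}\begin{pmatrix}0&Z\\Z^{\mathsf T}&0\end{pmatrix}.$$

Up to an additive constant, $\Phi(x)=N^{-1}\operatorname{tr}(s+C)^{-1}$ equals $(2N\sqrt s)^{-1}\operatorname{Im}\operatorname{tr}(H-i\sqrt s)^{-1}$. The matrix $\partial H/\partial x_k$ has rank at most $2N$ and norm at most $T^{-1/2}$. Differentiating the resolvent gives $|\partial^p\Phi/\partial x_k^p|\le c_sT^{-p/2}$ for $p=2,3$, uniformly in $x$.

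Replace the observations one at a time by standard normal variables. By Taylor's theorem, the total change in $E\Phi$ is at most a constant times

$$E\min\big(x_0^2,\ T^{-1/2}|x_0|^3\big)+T^{-1/2}.$$

This tends to zero by dominated convergence.

Hence $\mu$ is also a limit point for complex Gaussian noise. It has mean one, and by (11) it satisfies $\int(s+\lambda)^{-1}d\mu\le M_\gamma(s)$. Since $sM_\gamma(s)\to0$ as $s\to0$, it has no atom at zero. The representation of $\phi$ completes the proof. ∎

**Dependent series.** We now return to the trimmed matrix of [1], with real data which need not be noise. Let $x$ be a centred stationary Gaussian series with spectral density $f$, and put $\Sigma=EC$. Assume that

$$|h|^2\le f\le K|h|^2 \tag{14}$$

for a non-zero polynomial $h$ of degree at most $q$ with real coefficients.

For a moving average of order $q$ we can take $K=1$. If $f$ is continuous and positive, uniform approximation and the Fejér–Riesz theorem show that (14) holds for any $K>1$, with some $q$ independent of $N$ and $T$. Put

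$$L=T-N-q+1,\qquad D=(1+K)(N+q),\qquad B=\frac{KT}{L-D}.$$

**Theorem 3.** *If $L>D$, then for every $s>0$,*

$$\Big\langle\Big(s+\frac{KT}L\,\Sigma^{-1}C\Big)^{-1}\Big\rangle\le M_{D/L}(s).$$

*In particular, $C$ is almost surely invertible and $\langle\Sigma C^{-1}\rangle\le B$.*

*Proof.* Both $g$ and $T-\ell$ are non-negative. Lemma 2, (14) and Lemma 1(ii) and (iii) therefore give

$$N-\sigma ES_1\ge E\int|h|^2g(T-\ell)-K\,E\int|h|^2|w|^2\ge L\,ES_1-D\,ES_2.$$

Apply Lemma 3. Since $\Sigma\preceq K\Sigma_h$, each ordered eigenvalue of $K\Sigma^{-1}R$ is at least the corresponding eigenvalue of $\Sigma_h^{-1}R$. This proves the first claim. The second follows on letting $s\to0$, because $M_\rho(0)=1/(1-\rho)$. ∎

For white noise $B=T/(T-3N+1)$, and the last bound is an equality when $N=1$. For any continuous positive $f$ and $N/T\to\gamma<\frac13$, the limit of $B$ can be brought arbitrarily close to $1/(1-3\gamma)$.

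**Forecasts.** For $0\le m<N$, regress column $m$ of $Z$ on the preceding columns. This is the least-squares autoregression of order $m$, fitted to $T$ equations. We compare three errors:

- $\hat e_m$ is its residual mean square;
- $e_m$ is the mean square error of the fitted rule on an independent copy of the series;
- $e_m^*$ is the least mean square error of any forecast, linear or not, based on the preceding $m$ values.

**Corollary.** *Under the conditions of Theorem 3,*

$$\langle\log C\rangle\le\frac1N\sum_{m<N}\log e_m^*\le\frac1N\sum_{m<N}E\log e_m\le\langle\log C\rangle+\log B. \tag{15}$$

*Moreover, with eigenvalues arranged in decreasing order,*

$$E\,\frac1N\sum_{i=1}^N\big(\log\lambda_i(C)-\log\lambda_i(\Sigma)\big)^2\le B-1. \tag{16}$$

*Proof.* Let $\alpha_m$ be the coefficient vector for which $Z\alpha_m$ is the $m$th residual. The residuals are orthogonal, and the $\alpha_m$ form a triangular matrix with unit diagonal. Hence

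$$\det C=\prod_m\hat e_m,\qquad C^{-1}=\sum_m\frac{\alpha_m\alpha_m^{\mathsf T}}{\hat e_m}.$$

Since $e_m=\alpha_m^{\mathsf T}\Sigma\alpha_m$, we obtain $\operatorname{tr}\Sigma C^{-1}=\sum_me_m/\hat e_m$. The logarithms in (15) are integrable, because $\hat e_m\ge\lambda_N(C)$ and both $\operatorname{tr}C$ and $\operatorname{tr}C^{-1}$ have finite mean.

The best forecast of a Gaussian series is linear, and least squares fits the sample at least as well as that forecast does. Thus $E\hat e_m\le e_m^*$, and Jensen's inequality gives the first step of (15). The second step follows from $e_m\ge e_m^*$. For the third, Jensen's inequality and Theorem 3 give

$$\frac1N\sum_mE\log\frac{e_m}{\hat e_m}\le\log\langle\Sigma C^{-1}\rangle\le\log B.$$

For (16), Lidskii's theorem [16, Section III.4] states that the vector $(\log\lambda_i(C)-\log\lambda_i(\Sigma))_i$ is majorised by $(\log\lambda_i(\Sigma^{-1}C))_i$. Its sum of squares is therefore no larger. Finally, $\log^2\lambda\le\lambda+\lambda^{-1}-2$, while $\langle\Sigma^{-1}C\rangle=1$ and $\langle\Sigma C^{-1}\rangle\le B$. ∎

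## 3. Conclusions

The Marchenko–Pastur law does not give the range of the eigenvalues of a delay matrix, but under the conditions of Theorems 1 and 2 it bounds every operator convex measure of their dispersion. For a stationary Gaussian series, (15) then supplies the link between eigenvalues and forecasts. Averaged over lag orders, the best attainable logarithmic error lies within $\log B$ of the expected mean log eigenvalue, and no technique using the same lags improves on least squares by more than that margin. When the spectral density is continuous and positive, the margin can be made to vanish whenever $N/T\to0$.

Two limitations remain. For the trimmed matrix we have proved the exact comparison (3) only for $Q=1$ and $Q\ge1000$. We conjecture that it holds for all $Q\ge1$. At the dimensions used for annual data in [1], the available result is Theorem 3, which has a reduced effective sample size. Also, (15) concerns an average over orders and forecasts of an independent copy. It allows many more lags than [11], but does not contain the results proved there for each order and for the observed series itself.

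[1] P. Ormerod and C. Mounfield, 'Random matrix theory and the failure of macro-economic forecasts', *Physica A* **280**, 497 (2000)

[2] V. A. Marchenko and L. A. Pastur, 'Distribution of eigenvalues for some sets of random matrices', *Math. USSR Sbornik* **1**, 457 (1967)

[3] A. Bose, S. Gangopadhyay and A. Sen, 'Limiting spectral distribution of XX′ matrices', *Ann. Inst. H. Poincaré Probab. Statist.* **46**, 677 (2010)

[4] A. Basak, A. Bose and S. Sen, 'Limiting spectral distribution of sample autocovariance matrices', *Bernoulli* **20**, 1234 (2014)

[5] A. Onatski, 'Precise asymptotics for the norm of large random rectangular Toeplitz matrices', arXiv:2509.04349

[6] A. Sen and B. Virág, 'The top eigenvalue of the random Toeplitz matrix and the sine kernel', *Ann. Probab.* **41**, 4050 (2013)

[7] A. Onatski and V. Kargin, 'The smallest singular value of large random rectangular Toeplitz and circulant matrices', arXiv:2412.17091

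[8] P. Loubaton, 'On the almost sure location of the singular values of certain Gaussian block-Hankel large random matrices', arXiv:1405.2006

[9] R. Adamczak, 'On the operator norm of random rectangular Toeplitz matrices', in *High Dimensional Probability VI*, Birkhäuser (2013)

[10] B. Djehiche, O. Mazhar and C. R. Rojas, 'Finite impulse response models: a non-asymptotic analysis of the least squares estimator', arXiv:1911.12794

[11] C.-K. Ing and C.-Z. Wei, 'On same-realization prediction in an infinite-order autoregressive process', *J. Multivariate Anal.* **85**, 130 (2003)

[12] L. Pastur and M. Shcherbina, *Eigenvalue Distribution of Large Random Matrices*, American Mathematical Society (2011)

[13] W. Bryc, A. Dembo and T. Jiang, 'Spectral measure of large random Hankel, Markov and Toeplitz matrices', *Ann. Probab.* **34**, 1 (2006)

[14] S. Chatterjee, 'A generalization of the Lindeberg principle', *Ann. Probab.* **34**, 2061 (2006)

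[15] A. Lesniewski and M. B. Ruskai, 'Monotone Riemannian metrics and relative entropy on noncommutative probability spaces', *J. Math. Phys.* **40**, 5702 (1999)

[16] R. Bhatia, *Matrix Analysis*, Springer (1997)
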